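\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vx}{\mathbf{x}}

\begin{document}
\title{A Short Proof of the Ford--Meng--Zaharescu Theorem\\
on Fractional Parts of Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, unconditional proof of the theorem of Ford, Meng and Zaharescu
on the joint distribution modulo one of $\alpha_1\gamma,\dots,\alpha_n\gamma$,
where $\gamma$ runs over the ordinates of the zeros of $\zeta(s)$. The proof
uses neither Landau's formula nor Selberg's density theorem, and it applies to
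all twice continuously differentiable test functions.
\end{abstract}

\section{Introduction and statement of results}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of the Riemann
zeta-function, with multiplicity. Let $N(T)$ count those with $0<\gamma\le T$,
and put $\T=\R/\Z$. For fixed $\alpha>0$, the numbers $\alpha\gamma$ are
equidistributed in $\T$. Rademacher \cite{Ra} observed this under the Riemann
Hypothesis, and Hlawka \cite{Hl} gave an unconditional proof. Ford and Zaharescu
\cite{FZ} found that for $h\in C^2(\T)$ the sum
$\sum_{0<\gamma\le T}h(\alpha\gamma)$ has a secondary term proportional to $T$.
With Soundararajan \cite{FSZ}, they related the case of discontinuous $h$ to pair
correlation and to primes in short intervals. Ford, Meng and Zaharescu
\cite{FMZ} then obtained the secondary term for functions on $\T^n$, and
analogues for other $L$-functions appear in \cite{LZ,BLTZ}.

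The proof in \cite{FMZ} treats one Fourier mode at a time, and rests on two
lemmas from \cite{FZ}. The first is a version of Landau's formula for
$\sum x^{\rho}$ which is uniform in $x$, obtained by Gonek's method. The second
passes from $x^{\rho-1/2}$ to $x^{i\gamma}$ by means of Selberg's density theorem
$N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}\log T$. That theorem requires the mean
square of $\zeta$, close to the critical line, against a mollifier whose length
is a power of $T$. The extension in \cite{BLTZ} likewise rests on an analogue
of Selberg's theorem.

Our aim is to dispense with both lemmas. We integrate by parts twice in the
Riemann--von Mangoldt formula, and then compare $\zeta$ with a \emph{fixed}
finite Euler product.

Let $\va\in\R^n$ have coordinates linearly independent over $\Q$. Let
$p_1,\dots,p_r$ be the primes $p$ for which $(\log p)/2\pi$ lies in
$\Q\alpha_1+\dots+\Q\alpha_n$. Since the logarithms of the primes are linearly
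independent, $0\le r\le n$. For each $j$ there is a unique choice of a primitive
vector $\vb_j\in\Z^n$ and coprime positive integers $a_j,q_j$ such that
\[
\vb_j\cdot\va=\frac{a_j}{q_j}\,\frac{\log p_j}{2\pi}.
\]
The $\vb_j$ are the rows of the maximal matrix $M$ of \cite{FMZ}, and the
density defined there is
\begin{equation}\label{g}
g_{\va}(\vx)=-\frac1\pi\sum_{j=1}^r\sum_{l\ge1}
\frac{\log p_j}{p_j^{a_jl/2}}\cos(2\pi lq_j\,\vb_j\cdot\vx),
\end{equation}
which is zero if $r=0$. Write $\|\cdot\|$ for the sup-norm. We impose the
following condition, which implies linear independence: for some constants
$C,K>0$,
\begin{equation}\label{dio}
|\vm\cdot\va|\ge Ce^{-K\|\vm\|}\qquad(\vm\in\Z^n,\ \vm\ne\mathbf 0).
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$, let $\va\in\R^n$ satisfy \eqref{dio}, and let $h\in C^2(\T^n)$. Then
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac1T\Bigg(\sum_{0<\gamma\le T}h(\gamma\va)
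-N(T)\int_{\T^n}h\Bigg)=\int_{\T^n}hg_{\va}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1.} Theorem 1 of \cite{FMZ} is the case where $K=1$ and
\begin{equation}\label{decay}
h(\vx)=\sum_{\vm\in\Z^n}c_{\vm}e^{2\pi i\,\vm\cdot\vx},\qquad
c_{\vm}\ll(1+\|\vm\|)^{-B},\qquad B>n+2.
\end{equation}
Such an $h$ belongs to $C^2(\T^n)$, because $\sum\|\vm\|^2|c_{\vm}|<\infty$.

\medskip
\noindent\textbf{Remark 2.} The individual devices in the proof are classical.
Writing sums over ordinates as integrals against $S(t)$ is standard; see for
instance Fujii \cite{Fu}. Lemma \ref{lemL} is due to Littlewood \cite{Li}.
Multiplying $\zeta$ by finitely many inverse Euler factors is the method of Bohr
and Landau \cite{BL}, and Borchsenius and Jessen \cite{BJ} studied $\log\zeta$ in
$\sigma>1/2$ through approximation by Euler products. Much stronger results of
the type of Lemma \ref{lemA} were obtained from the density theorem by Selberg
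\cite{Se}; see also Inoue \cite{In}. Our observation is that a weak result of
this type implies Theorem \ref{main} directly, and that it can be proved in half
a page.

\medskip
The next statement is deduced in \cite{FMZ} from Baker's theorem. Since $K$ is
arbitrary in \eqref{dio}, unique factorization is enough.

\begin{coro}\label{cor}
If $r=n$, then \eqref{limit} holds for every $h\in C^2(\T^n)$.
\end{coro}

The same argument gives Theorem 2 of \cite{FMZ}, in which \eqref{dio} is dropped
and $T$ is restricted instead.

\begin{theorem}\label{two}
Let $n=2$, let $h$ satisfy \eqref{decay}, and fix $\epsilon>0$. Suppose that
$\alpha_1/\alpha_2$ is irrational, and let $Q_1,Q_2,\dots$ be the denominators of
its convergents. Then \eqref{limit} holds as $T\to\infty$ through
$\bigcup_k\,[Q_k^{1+\epsilon},\exp(Q_k^{B-\epsilon})]$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Write $s=\sigma+it$. When $t$ is not an ordinate, define $\log\zeta(s)$ by
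continuous variation from $+\infty+it$, and put
$S(t)=\frac1\pi\Im\log\zeta(\frac12+it)$. Apart from Littlewood's lemma on the
integral of a logarithm around a rectangle, we quote four textbook facts. For
$t\ge1$,
\begin{align}
N(t)&=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big),
\qquad S(t)\ll\log 2t,\label{RvM}\\
\log\zeta(s)&=\sum_{|\gamma-t|\le1}\log(s-\rho)+O(\log 2t)
\qquad(\tfrac12\le\sigma\le2),\label{local}\\
\zeta(s)&=\sum_{k\le T}k^{-s}+O\Big(\frac{T^{1-\sigma}}t\Big)
\qquad(\sigma\ge\tfrac12,\ t\le T),\label{approx}
\end{align}
with principal logarithms on the right of \eqref{local}; see
\cite[Theorems 9.3, 9.4, 9.6(B) and 4.11]{Ti}. The fourth is the mean value
theorem for Dirichlet polynomials \cite[Corollary 3]{MV}:
\begin{equation}\label{mvt}
\int_0^T\Big|\sum_k u_kk^{-it}\Big|^2dt\ll\sum_k(T+k)|u_k|^2.
\end{equation}

Both of our lemmas concern the function
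\[
A(t)=\int_{1/2}^\infty\log|\zeta(\sigma+it)|\,d\sigma .
\]

\begin{lem}\label{lemL}
If $T\ge2$ is not an ordinate, then
\[
A(T)\ll\log T,\qquad A(T)-A(1)=\pi\int_1^TS(t)\,dt,\qquad
\int_1^TA(t)\,dt\ge-O(\log T).
\]
\end{lem}

\begin{proof}
The sum in \eqref{local} has $O(\log 2t)$ terms, each of bounded $L^1$ norm on
$\frac12\le\sigma\le2$. Also $\log\zeta(s)\ll2^{-\sigma}$ for $\sigma\ge2$. Hence
\begin{equation}\label{hor}
\int_\sigma^\infty|\log\zeta(u+it)|\,du\ll2^{-\sigma}\log 2t
\qquad(\sigma\ge\tfrac12,\ t\ge1),
\end{equation}
which gives the first claim. Littlewood's lemma \cite[\S9.9]{Ti}, applied to
$[\sigma,\infty)\times[1,T]$, reads
\[
\int_\sigma^\infty\big(\log\zeta(u+iT)-\log\zeta(u+i)\big)\,du
+i\int_1^T\log\zeta(\sigma+it)\,dt
=2\pi i\sum_{\substack{0<\gamma\le T\\ \beta>\sigma}}(\beta-\sigma).
\]
The real part at $\sigma=\frac12$ is the second claim, which thus holds for every
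non-ordinate $T\ge1$. The sum on the right is non-negative, so the imaginary part
and \eqref{hor} give
$\int_1^T\log|\zeta(\sigma+it)|\,dt\ge-O(2^{-\sigma}\log T)$. Integrating over
$\sigma\ge\frac12$ proves the third claim.
\end{proof}

Next, for an integer $X\ge2$, put $E(s)=\prod_{p\le X}(1-p^{-s})$ and
\begin{equation}\label{AX}
A_X(t)=-\int_{1/2}^\infty\log|E(\sigma+it)|\,d\sigma
=\sum_{p\le X}\sum_{k\ge1}\frac{\cos(kt\log p)}{k^2p^{k/2}\log p}.
\end{equation}

\begin{lem}\label{lemA}
With an absolute implied constant,
\[
\limsup_{T\to\infty}\frac1T\int_1^T|A(t)-A_X(t)|\,dt\ll\frac1{\sqrt{\log X}}.
\]
\end{lem}

\begin{proof}
We may take $T$ to be an integer greater than $X$. Since $\log|z|\le|z-1|$,
\[
A(t)-A_X(t)\le U(t):=\int_{1/2}^\infty|\zeta(s)E(s)-1|\,d\sigma .
\]
As $U\ge0$, it follows that $|A-A_X|\le2U-(A-A_X)$. The last claim of
Lemma \ref{lemL} holds for all $T\ge2$ by continuity, and
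$\int_1^TA_X\ll_X1$ by \eqref{AX}. Therefore
\begin{equation}\label{oneside}
\int_1^T|A-A_X|\,dt\le2\int_1^TU\,dt+O_X(\log T).
\end{equation}

Let $P=\prod_{p\le X}p$. By \eqref{approx}, we have
$\zeta(s)E(s)-1=D(s)+O_X(T^{1-\sigma}/t)$, where
\[
D(s)=E(s)\sum_{k\le T}k^{-s}-1=\sum_{2\le k\le PT}d_kk^{-s}.
\]
The error term contributes $O_X(\sqrt T)$ to $\int_1^TU$. For $2\le k\le T$, the
coefficient $d_k$ is $1$ if $(k,P)=1$ and $0$ otherwise. In particular it
vanishes for $k\le X$. For $k>T$ we have $d_k\ll_X1$. So for $\sigma>\frac12$,
\eqref{mvt} gives
\[
\frac1T\int_1^T|D(s)|^2dt\ll\sum_{k>X}k^{-2\sigma}
+O_X\Big(\sum_{k>T}k^{-2\sigma}\Big)
\ll\frac{X^{1-2\sigma}+O_X(T^{1-2\sigma})}{2\sigma-1}.
\]
Apply the Cauchy--Schwarz inequality in $t$, and then integrate over $\sigma$,
using
\[
\int_{1/2}^\infty\frac{Y^{1/2-\sigma}}{\sqrt{2\sigma-1}}\,d\sigma
=\sqrt{\frac{\pi}{2\log Y}}\qquad(Y>1).
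\]
We obtain $\frac1T\int_1^TU\ll(\log X)^{-1/2}+O_X\big((\log T)^{-1/2}\big)$, and
the lemma follows from \eqref{oneside}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
From now on, implied constants may depend on $h$ and $\va$. Since
$\int g_{\va}=0$, we may subtract a constant from $h$ and assume that $\int h=0$.
By right-continuity, we may assume that $T$ is not an ordinate. Put
$H(t)=h(t\va)$, so that $H$, $H'$ and $H''$ are bounded. We integrate by parts
twice, first with \eqref{RvM} and then with Lemma \ref{lemL}:
\begin{equation}\label{parts}
\begin{split}
\sum_{0<\gamma\le T}H(\gamma)-\frac1{2\pi}\int_1^TH(t)\log\frac t{2\pi}\,dt
&=-\int_1^TH'(t)S(t)\,dt+O(\log T)\\
&=\frac1\pi\int_1^TH''(t)A(t)\,dt+O(\log T).
\end{split}
\end{equation}

We first evaluate the last integral with $A_X$ in place of $A$, where $X$ is
fixed and exceeds $p_1,\dots,p_r$. Moving the two derivatives onto the series
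\eqref{AX} gives
\begin{equation}\label{model}
\frac1{\pi T}\int_1^TH''A_X\,dt=-\frac1\pi\sum_{p\le X}\sum_{k\ge1}
\frac{\log p}{p^{k/2}}\cdot\frac1T\int_1^Th(t\va)\cos(kt\log p)\,dt
+O_X\Big(\frac1T\Big).
\end{equation}
As $T\to\infty$, the average on the right tends to
$\int_{\T^n}h(\vx)\cos(2\pi\vm\cdot\vx)\,d\vx$ if $k\log p=2\pi\vm\cdot\va$ for
some $\vm\in\Z^n$, and to $0$ if there is no such $\vm$. Indeed, when $h$ is a
character of $\T^n$ this is immediate from the linear independence of the
$\alpha_i$, and it follows for all continuous $h$ by uniform approximation.

The equation $k\log p=2\pi\vm\cdot\va$ means that $p=p_j$ and
$\vm=(kq_j/a_j)\vb_j$ for some $j$. This vector is integral exactly when $k=la_j$
with $l$ an integer. Comparing with \eqref{g}, we see by dominated convergence
that \eqref{model} tends to $\int hg_{\va}$. Lemma \ref{lemA} now gives
\[
\limsup_{T\to\infty}\bigg|\frac1{\pi T}\int_1^TH''A\,dt-\int_{\T^n}hg_{\va}\bigg|
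\ll\frac1{\sqrt{\log X}}.
\]
Letting $X\to\infty$, we deduce from \eqref{parts} that
\begin{equation}\label{key}
\sum_{0<\gamma\le T}h(\gamma\va)=\frac1{2\pi}\int_1^TH(t)\log\frac t{2\pi}\,dt
+T\int_{\T^n}hg_{\va}+o(T).
\end{equation}
So far, the only property of $\va$ we have used is linear independence.

It remains to show that the first integral in \eqref{key} is $o(T)$. Integration
by parts bounds it by $O(I(T)\log T)$, where
\[
I(T)=\max_{1\le y\le T}\bigg|\int_1^yH(t)\,dt\bigg|.
\]
Let $J=(\log T)/(2K)$. There is a trigonometric polynomial $h_J$ with frequencies
$0<\|\vm\|\le J$ and bounded coefficients such that $h=h_J+O(J^{-2})$ uniformly.
Under \eqref{decay}, one simply truncates the Fourier series.\footnote{For general
$h\in C^2(\T^n)$, convolve $h$ in each variable with the Jackson kernel $W$, as is
done in \cite{FZ} for $n=1$. Here $W(u)$ is the multiple of
$(\sin\pi Lu/\sin\pi u)^4$ with integral $1$, and $L=\lfloor J/2\rfloor$. It is an
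even, non-negative trigonometric polynomial of degree less than $J$, and
$W(u)\ll\min(L,L^{-3}u^{-4})$ for $|u|\le\frac12$. Hence
$\int_{-1/2}^{1/2}u^2W(u)\,du\ll J^{-2}$, and Taylor's formula gives the stated
error.}
Integrating $h_J(t\va)$ term by term and using \eqref{dio}, we find that
\[
I(T)\ll J^ne^{KJ}+\frac T{J^2}\ll\frac T{\log^2T}.
\]
This completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
When $r=n$, the vectors $q_j\vb_j$ generate a subgroup of some finite index $d$ in
$\Z^n$. For $\vm\ne\mathbf 0$, write $d\vm=\sum_jk_jq_j\vb_j$ with integers
$k_j\ll\|\vm\|$, not all zero. Then
\[
2\pi d\,\vm\cdot\va=\sum_jk_ja_j\log p_j=\log(u/v),
\]
where $u$ and $v$ are distinct positive integers of size $e^{O(\|\vm\|)}$. Since
$|\log(u/v)|\ge1/\max(u,v)$, condition \eqref{dio} holds, and Theorem \ref{main}
applies.
\end{proof}

\section{Proof of Theorem \ref{two}}

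Assume again that $\int h=0$. Formula \eqref{key} is still valid, so it suffices
to show that $I(T)\log T=o(T)$. Let $a/Q$ be a convergent of
$\xi=\alpha_1/\alpha_2$ with $Q^{1+\epsilon}\le T\le\exp(Q^{B-\epsilon})$. Note
that $Q\to\infty$ with $T$.

If $0<\|\vm\|\le Q/2$, then $m_1a/Q+m_2$ is a non-zero multiple of $1/Q$. Since
$|\xi-a/Q|<Q^{-2}$, we get $|m_1\xi+m_2|\ge1/(2Q)$. Consequently, distinct points
of the set
\[
\mathcal R=\Big\{\vm\in\Z^2:\ |m_1\xi+m_2|<\frac1{4Q}\Big\}
\]
are more than $Q/2$ apart. As $\mathbf 0\in\mathcal R$, for every $y>0$ this set
has $O(y^2/Q^2)$ non-zero points of norm at most $y$, and none if $y\le Q/2$. By
\eqref{decay} and dyadic summation,
$\sum_{\vm\in\mathcal R}|c_{\vm}|\ll Q^{-B}$.

Each frequency $\vm\in\mathcal R$ contributes at most $T|c_{\vm}|$ to $I(T)$, and
each other frequency contributes $O(Q|c_{\vm}|)$. Hence
\[
I(T)\log T\ll(TQ^{-B}+Q)\log T\le TQ^{-\epsilon}+T^{1/(1+\epsilon)}\log T=o(T),
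\]
which proves Theorem \ref{two}. \qed

\medskip
\noindent\textbf{Remark.} Formula \eqref{key} shows exactly where Diophantine
approximation enters. Suppose that the $\alpha_i$ are linearly independent over
$\Q$, and that $h\in C^2(\T^n)$ has mean zero. Then \eqref{limit} holds if and
only if
\[
\int_1^Th(t\va)\log\frac t{2\pi}\,dt=o(T).
\]
This is a condition on the linear flow $t\mapsto t\va$ alone, and does not
involve the zeros.

\end{document}
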